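\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{One-sided sharpening of critical Born-Infeld fronts:\\
a short proof from a single estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Garrione's theorem on the singular
perturbation problem for reaction-diffusion fronts with Born-Infeld diffusion.
The theorem says that, as the diffusion coefficient $\eps$ vanishes, the critical
speed has a positive limit and the critical profile tends to a segment of slope $1$
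glued to an inviscid profile. Both facts follow from one explicit two-sided
estimate for the first-order reduction. The same argument bounds the error in the
speed by a multiple of $\sqrt{\eps}$, and it treats monostable, combustion and
unbalanced bistable reactions at once.
\end{abstract}

\section{Introduction}

This note is concerned with the limit $\eps \to 0^+$ in the equation
\begin{equation}\label{pde}
u_t=\eps\left(\frac{u_x}{\sqrt{1-u_x^2}}\right)_x+f(u), \qquad x,t\in\mathbb{R},
\end{equation}
where the reaction $f$ vanishes at $0$ and $1$. The diffusion is given by the
\emph{Born-Infeld} (or \emph{Minkowski}) operator, which imposes $|u_x|<1$ however
small $\eps$ is. The profile of a traveling front $u(x,t)=v(x+ct)$ increases from
$0$ to $1$ and solves
\begin{equation}\label{ode}
\eps\left(\frac{v'}{\sqrt{1-(v')^2}}\right)'-cv'+f(v)=0.
\end{equation}
The smallest $c$ for which there is a front is the \emph{critical speed}
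$c_\eps^*$, and we write $v_\eps$ for the corresponding profile.

Fronts for this operator were studied by Coelho and Sanchez \cite{CoeSan}. Their
behavior for $\eps\to0^+$ was discovered by Garrione, in the main result of
\cite{Gar} (Theorem 26 there, with Theorem 31 for combustion reactions). Put
$F(v)=\int_0^v f$ and let $v_+$ be the largest solution of $F(v)=vf(v)$. If $f$ has
a single local maximum, then
\begin{center}
\textbf{$c_\eps^*\to f(v_+)>0$, and the limit profile rises with slope $1$ from $0$
to $v_+$,\\ after which it solves the inviscid equation $f(v_+)\,v'=f(v)$.}
\end{center}
The proof in \cite{Gar}, the only one we know of, obtains limits by compactness and
identifies them in stages. Three lemmas produce a linear piece, rule out a plateau
at its end, and compute the speed. One then shows that the solution of the
first-order reduction has order $\eps$ beyond $v_+$, in order to pass to the limit
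in the weak form of \eqref{ode}.

We replace all these steps by one estimate (Lemma \ref{key}), which traps the
solution of the reduction between two explicit functions. At $v=0$, it gives
$$
\bar c\leq c_\eps^*\leq \bar c+2\sqrt{k\eps},
\qquad \bar c:=\sup_{v\in(0,1]}\frac{F(v)}{v},
$$
with $k$ as in assumption (H) below. At the other points, it gives the uniform
limit of the flux $\eps v_\eps'/\sqrt{1-(v_\eps')^2}$ as a function of $v$. The limit
profile is then obtained by an integration.

Several ingredients are known. The reduction of the order goes back to
\cite{FifMcL}. Up to a constant factor, the flux is the function $E(y)$ used near
$v=0$ in \cite{CoeSan} and \cite[Remark 7]{Gar}, and the inequality
$c_\eps^*\geq\bar c$ is already in \cite[Section 2]{Gar}. For $f\geq 0$, our upper
estimate amounts to a comparison with the convective equation
$u_t=\eps u_{xx}+F(u)_x+f(u)$. For equations with convection, speed bounds of the
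above form appear in \cite[Section 2]{BCM}, and the vanishing diffusion limit is
studied in \cite{Cro,CroMas,Gil}. The function $Y_c$ below is the one of F. Riesz's
rising sun construction, and the last two steps of our proof are the classical
arguments of Helly-Bray and P\'olya for distribution functions. Asymptotics for
relativistic-type diffusions are also the subject of \cite{WKQN}, which we were not
able to consult. No result from these papers is used in our proofs.

Section \ref{sec2} contains the estimate and its consequences for the speed. The
theorem is stated and proved in Section \ref{sec3}. Section \ref{sec4} collects some
by-products, among them the answer to a question on bistable reactions raised in
\cite{Gar}.

\section{A two-sided estimate and the critical speed}\label{sec2}

We always assume that
\begin{itemize}
\item[(H)] $f\in C([0,1])$ and $|f(s)|\leq k\min\{s,1-s\}$ on $[0,1]$, for some $k>0$;
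\item[(S)] $F(1)>0$, and there is $\alpha\in[0,1)$ such that $f\leq0$ on $[0,\alpha]$
and $f>0$ on $(\alpha,1)$.
\end{itemize}
This covers the reactions of \emph{type A} ($\alpha=0$), of \emph{type B}
($\alpha>0$ and $f=0$ on $[0,\alpha]$) and the unbalanced ones of \emph{type C}
($\alpha>0$ and $f<0$ on $(0,\alpha)$).

Fix $\mathcal V_0\in(0,1)$. By a \emph{front} we mean a solution
$v\in C^2(\mathbb R)$ of \eqref{ode} with $0<v'<1$, $v(-\infty)=0$, $v(+\infty)=1$ and
$v'(\pm\infty)=0$, translated so that $v(0)=\mathcal V_0$. Taking $v$ as the
independent variable, we consider the slope $p$, the energy $y$ and the flux $h$,
$$
p(v(z))=v'(z),\qquad y=\frac{\eps}{\sqrt{1-p^2}}-\eps,\qquad
h=\frac{\eps p}{\sqrt{1-p^2}}.
$$
In terms of $y$ we have
\begin{equation}\label{hp}
h=\sqrt{y(2\eps+y)},\qquad p=R_\eps(y):=\frac{\sqrt{y(2\eps+y)}}{\eps+y}.
\end{equation}
Equation \eqref{ode} reads $ph'=cp-f$, and \eqref{hp} gives $y'=ph'$. Hence
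\begin{equation}\label{red}
\left\{
\begin{array}{l}
y'=cR_\eps(y)-f(v),\\[2pt]
y(0)=y(1)=0,\quad y>0\text{ on }(0,1).
\end{array}
\right.
\end{equation}
Whenever $y$ solves the differential equation in \eqref{red} and is positive on
$(0,1)$, we define $h$ and $p$ by \eqref{hp}. On $(0,1)$ they satisfy
\begin{equation}\label{rel}
y'=cp-f,\qquad h'=c-\frac fp,\qquad y\leq h,\qquad
1<\frac1p=\frac{\eps+y}{h}\leq1+\frac\eps h.
\end{equation}

Conversely, a solution of \eqref{red} has $c\int_0^1p=F(1)$, so that $c>0$, and it
yields a front by inverting
\begin{equation}\label{zeta}
z(v)=\int_{\mathcal V_0}^v\frac{ds}{p(s)}.
\end{equation}
Let us check that $z$ maps $(0,1)$ onto $\mathbb R$. By \eqref{rel} and (H), we have
$h'\leq c+k+k\eps$ wherever $h\geq v$, so $h=O(v)$ at $0$. Also $y'\geq-k(1-v)$, so
$y\leq k(1-v)^2/2$ and $h=O(1-v)$ at $1$. As $1/p\geq\eps/h$, the integral
\eqref{zeta} diverges at both ends.

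\begin{definition}
As in \cite{Gar}, a speed $c$ is \emph{admissible} when \eqref{red} is solvable. The
least admissible speed is the \emph{critical speed} $c_\eps^*$. The associated
functions are denoted by $v_\eps$, $z_\eps$, $p_\eps$, $y_\eps$, $h_\eps$.
\end{definition}

Proposition \ref{speed} will show in passing that these objects exist and are
unique. For $c\in\mathbb R$ and $v\in[0,1]$, set
$$
Y_c(v):=\max_{s\in[v,1]}\int_v^s(f-c)\geq0.
$$
Directly from the definition,
\begin{equation}\label{Y}
Y_c(0)=0\iff c\geq\bar c,\qquad\quad |Y_c(v)-Y_d(v)|\leq|c-d|\,(1-v).
\end{equation}
From now on, $\delta:=\sqrt{k\eps}$.

\begin{lemma}\label{key}
Let $c\geq0$ and let $y\in C^1([0,1])$ solve $y'=cR_\eps(y)-f$, with $y(1)=0$ and
$y>0$ on $(0,1)$. Then
$$
Y_c(v)\leq y(v)\leq h(v)\leq \delta v+Y_{c-2\delta}(v)\qquad\text{for all }v\in[0,1].
$$
\end{lemma}

\begin{proof}
Since $-y'\geq f-c$, for $s\geq v$ we have $y(v)\geq y(v)-y(s)\geq\int_v^s(f-c)$. This
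is the first inequality, and the second is in \eqref{rel}.

For the third, put $w(v)=h(v)-\delta v$. At the points of $(0,1)$ where $w>0$,
\eqref{rel} and (H) give
$$
\frac fp-f\leq kv\,\frac\eps h\leq\frac{k\eps}{\delta}=\delta,
\qquad\text{hence}\qquad -w'=\frac fp-c+\delta\leq f-(c-2\delta).
$$
If $w(v)\leq0$ there is nothing to prove. Otherwise, as $w(1)<0$, the function $w$
has a first zero $s>v$, and
$w(v)\leq\int_v^s\big(f-(c-2\delta)\big)\leq Y_{c-2\delta}(v)$.
\end{proof}

\begin{proposition}\label{speed}
For every $\eps>0$ the critical speed exists, the corresponding front is unique, and
\begin{equation}\label{main}
\bar c\leq c_\eps^*\leq\bar c+2\sqrt{k\eps},\qquad\quad
\Vert h_\eps-Y_{\bar c}\Vert_{L^\infty(0,1)}\leq2\sqrt{k\eps}.
\end{equation}
\end{proposition}

\begin{proof}
We use the usual backward shooting. Extended by $0$ to negative arguments, $R_\eps$
is continuous and nondecreasing, with values in $[0,1)$. For $c\geq0$, Peano's
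theorem gives a solution $y_c$ on $[0,1]$ of $y'=cR_\eps(y)-f$, $y(1)=0$. By the
monotonicity of $R_\eps$, two such solutions satisfy $|y_c-y_d|'\geq-|c-d|$ a.e., so
$|y_c-y_d|\leq|c-d|$. Thus $y_c$ is unique and depends continuously on $c$.

On $[0,\alpha]$, $y_c$ is nondecreasing. On $(\alpha,1)$ it is positive: there
$y_c\leq0$ implies $y_c'=-f<0$, so from such a point on $y_c$ would strictly
decrease, contradicting $y_c(1)=0$. Therefore, if $y_c(0)>0$, Lemma \ref{key}
applies and gives $Y_{c-2\delta}(0)>0$, that is, $c<\bar c+2\delta$. Since
$y_0(0)=F(1)>0$, the map $c\mapsto y_c(0)$ has a first zero
$c^*\in(0,\bar c+2\delta]$, and no $c<c^*$ is admissible.

If $\alpha=0$, then $y_{c^*}$ solves \eqref{red}. The same holds if $\alpha>0$: for
$0\leq c<c^*$ the flux of $y_c$ satisfies $h'\geq c$ on $(0,\alpha)$, hence $h\geq cv$
on $[0,\alpha]$, and letting $c\uparrow c^*$ shows that $y_{c^*}>0$ on $(0,\alpha]$.
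So $c^*=c_\eps^*$.

Lemma \ref{key} now gives $Y_{c^*}(0)=0$, that is, $c^*\geq\bar c$. Both $c^*$ and
$c^*-2\delta$ are thus within $2\delta$ of $\bar c$, and the bound on $h_\eps$ follows
from Lemma \ref{key} and \eqref{Y}.
\end{proof}

\section{The limit profile in the singular perturbation problem}\label{sec3}

We now add the shape assumption of \cite{Gar}, without the local Lipschitz
continuity required there:
\begin{itemize}
\item[(F)] $f$ has exactly one local maximum point $v_{\max}$ in $(\alpha,1)$.
\end{itemize}

\begin{theorem}\label{thm}
Assume \textnormal{(H)}, \textnormal{(S)} and \textnormal{(F)}. Then the largest
solution $v_+$ of $F(v)=vf(v)$ lies in $(\alpha,1)$ and $\bar c=f(v_+)$. For
$\eps\to0^+$,
$$
c_\eps^*\to f(v_+)\qquad\text{and}\qquad v_\eps\to\bar v\ \text{ uniformly in }\mathbb R,
$$
where $\bar v$ is the continuous function given by
\begin{equation}\label{vbar}
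\bar v(z)=\max\{0,\,v_++z-z_+\}\ \text{ for }z\leq z_+,\qquad
\bar c\,\bar v'=f(\bar v)\ \text{ for }z>z_+,
\end{equation}
and $z_+$ is fixed by the condition $\bar v(0)=\mathcal V_0$.
\end{theorem}

If $v_+\geq\mathcal V_0$, then $z_+=v_+-\mathcal V_0$. If $v_+<\mathcal V_0$, then
$z_+<0$ is the point where the solution of $\bar cv'=f(v)$, $v(0)=\mathcal V_0$,
equals $v_+$. These are the two cases of \cite[Theorem 26]{Gar}, where $f$ is of
type A and $\mathcal V_0=1/2$. For $f$ of type B and $\mathcal V_0=\alpha$ we obtain
\cite[Theorem 31]{Gar}. The gluing at $z_+$ is $C^1$ because $f(v_+)/\bar c=1$.

\begin{proof}
\emph{Step 1: computation of $\bar c$ and $Y_{\bar c}$.}
The quotient $F(v)/v$ tends to $0$ as $v\to0^+$, while at $v=1$ it has value $F(1)>0$
and derivative $-F(1)<0$. So it attains its supremum $\bar c$, and any maximum point
$v_*$ is interior. Hence
$$
f(v_*)=\frac{F(v_*)}{v_*}=\bar c>0.
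$$
Since $f(v_*)$ is the mean of $f$ on $[0,v_*]$ and $f(0)=0$, the maximum of $f$ on
$[0,v_*]$ exceeds $f(v_*)$. It is therefore attained in $(\alpha,v_*)$, and
$v_{\max}<v_*$ by (F). Moreover, $f$ is strictly decreasing on $[v_{\max},1]$: if
$f(s)\leq f(t)$ with $v_{\max}\leq s<t\leq1$, the maximum of $f$ on $[s,1]$ would be
attained in $(s,1)$, against (F). For $v>v_*$ we get
$F(v)=v_*f(v_*)+\int_{v_*}^vf>vf(v)$, so $v_*=v_+$. Thus $\bar c=f(v_+)$, and the
convergence of the speeds follows from \eqref{main}.

We have shown that $F(s)-\bar cs\leq0$ on $(0,1]$, with equality only at $v_+$, and
that $f\leq\bar c$ on $[v_+,1]$. Consequently,
$$
Y_{\bar c}(v)=\bar cv-F(v)>0\ \text{ on }(0,v_+),\qquad Y_{\bar c}=0\ \text{ on }[v_+,1],
$$
and on $(0,1)$ we have
\begin{equation}\label{pbar}
Y_{\bar c}'=\bar c-\frac f{\bar p},\qquad\text{where}\quad
\bar p:=\left\{
\begin{array}{ll}
1&\text{on }[0,v_+],\\
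f/\bar c&\text{on }[v_+,1].
\end{array}\right.
\end{equation}
Put $\bar z(v)=\int_{\mathcal V_0}^vds/\bar p(s)$. Then $\bar z(0)$ is finite and
$\bar z(1^-)=+\infty$ by (H). The profile \eqref{vbar} is the inverse of $\bar z$,
extended by $0$ to the left of $\bar z(0)$, and $z_+=\bar z(v_+)$.

\smallbreak
\emph{Step 2: $z_\eps\to\bar z$ pointwise on $(0,1)$.}
By \eqref{zeta}, we have to show that
\begin{equation}\label{conv}
\int_J\frac1{p_\eps}\to\int_J\frac1{\bar p}\qquad
\text{for every compact interval }J\subset(0,1).
\end{equation}
As $\alpha<v_+$, after splitting $J$ we may suppose that $J\subset(0,v_+)$ or
$J\subset(\alpha,1)$. In the first case, $h_\eps\to Y_{\bar c}>0$ uniformly on $J$, so
$1<1/p_\eps\leq1+\eps/h_\eps\to1$ uniformly on $J$.

In the second case, for every $[s,t]\subset J$, formulas \eqref{rel}, \eqref{main}
and \eqref{pbar} give
$$
\int_s^t\frac f{p_\eps}=c_\eps^*(t-s)-h_\eps(t)+h_\eps(s)\ \longrightarrow\
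\bar c\,(t-s)-Y_{\bar c}(t)+Y_{\bar c}(s)=\int_s^t\frac f{\bar p}.
$$
Hence $\int_Jgf/p_\eps\to\int_Jgf/\bar p$ for every step function $g$. Given $\eta>0$,
choose $g$ with $g\leq1/f\leq g+\eta$ on $J$. Multiplying by $f/p_\eps>0$ and
integrating, we see that the upper and lower limits of $\int_J1/p_\eps$ differ from
$\int_J1/\bar p$ by at most $\eta\int_Jf/\bar p$. This proves \eqref{conv}.

\smallbreak
\emph{Step 3: $v_\eps\to\bar v$ uniformly.}
Since $0<v_\eps'<1$, for $s\in(0,1)$ we have
$$
|v_\eps(\bar z(s))-\bar v(\bar z(s))|=|v_\eps(\bar z(s))-v_\eps(z_\eps(s))|
\leq|\bar z(s)-z_\eps(s)|\to0.
$$
The points $\bar z(j/n)$, $0<j<n$, cut $\mathbb R$ into $n$ intervals, on each of which
$\bar v$ varies by $1/n$. Both $v_\eps$ and $\bar v$ are nondecreasing with values in
$[0,1]$, so
$\limsup_{\eps\to0^+}\Vert v_\eps-\bar v\Vert_{L^\infty(\mathbb R)}\leq1/n$ for every
$n\geq2$.
\end{proof}

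\section{Final remarks}\label{sec4}

\begin{remark}[Convergence of the derivatives]
The $C^1$ convergence noted in \cite[Remark 30]{Gar} also follows, and it holds
across the gluing point. On $[v_{\max},1]$, the function
$y_\eps'=c_\eps^*R_\eps(y_\eps)-f$ increases as long as it is positive. It is thus
never positive there, because $y_\eps(1)=0$. So $p_\eps$ is nonincreasing on
$[v_{\max},1]$ and, for $v\in(v_{\max},1)$ and small $\eta$, $1/p_\eps(v)$ lies
between the means of $1/p_\eps$ on $[v-\eta,v]$ and on $[v,v+\eta]$. By \eqref{conv}
and $p_\eps(1)=\bar p(1)=0$, we get $p_\eps\to\bar p$ on $(v_{\max},1]$. The
convergence is uniform on compact subsets, as $p_\eps$ is monotone and $\bar p$ is
continuous. Step 2 gives the same on $(0,v_+)$. Therefore
$v_\eps'=p_\eps(v_\eps)\to\bar v'$ uniformly on every half-line $[z,+\infty)$ with
$\bar v(z)>0$.
\end{remark}

\begin{remark}[Removing assumption (F)]\label{noF}
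In the proof, (F) served only to compute $\bar c$ and $Y_{\bar c}$. In general,
$$
Y_{\bar c}(v)=\bar cv-F(v)+\max_{s\in[v,1]}\big(F(s)-\bar cs\big)
$$
is Lipschitz continuous, and the last term is locally constant on
$\{Y_{\bar c}>0\}$. Moreover, $Y_{\bar c}'=0$ a.e.\ on $\{Y_{\bar c}=0\}$. So
$Y_{\bar c}'=\bar c-f/\bar p$ still holds a.e., provided we set
$$
\bar p=1\ \text{ where }Y_{\bar c}>0,\qquad \bar p=f/\bar c\ \text{ where }Y_{\bar c}=0.
$$
If $v_*>\alpha$ is the smallest maximum point of $F(v)/v$, then $Y_{\bar c}>0$ on
$(0,v_*)$. Also $Y_{\bar c}=0$ near $1$, where $f<\bar c$. Steps 2 and 3 now apply
with $v_*$ in place of $v_+$. Thus, under (H) and (S) alone, $c_\eps^*\to\bar c$ and
$v_\eps$ converges uniformly to the inverse of
$\bar z(v)=\int_{\mathcal V_0}^vds/\bar p(s)$, extended by $0$.
\end{remark}

\begin{remark}[Reactions of type C]
It is conjectured in \cite[Subsection 4.5]{Gar} that some unbalanced bistable
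reactions have a fully piecewise linear limit profile, with limit speed $F(1)$. By
Theorem \ref{thm} and Remark \ref{noF} this does not happen: one always has
$\bar c>F(1)$, and the limit profile is inviscid near the value $1$. The inviscid
part may however be very small. For the example $f(s)=s(1-s)(s-0.45)$ simulated in
\cite{Gar}, $v_+$ is the larger root of $9v^2-11.6v+2.7=0$. This gives
$v_+\approx0.984$ and $\bar c\approx0.00840$, against $F(1)\approx0.00833$.
\end{remark}

\section{Conclusion}

The singular limit of the critical fronts of \eqref{pde} is governed by the explicit
function $Y_c$. The limit speed is the least $c$ with $Y_c(0)=0$. The limit profile
has slope $1$ at the levels where $Y_{\bar c}>0$, and is inviscid at the others.
Since $Y_{\bar c}$ is positive just to the right of $0$ and vanishes near $1$, the
front becomes sharp at the first equilibrium and not at the second.

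\end{document}
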